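\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\1{{\mathbf 1}}
\def\dd{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\def\TV{{\mathrm{TV}}}
\def\la{\langle}
\def\ra{\rangle}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Finite-Energy Solutions of L\'evy-Driven SDEs]{Finite-Energy Solutions of L\'evy-Driven SDEs: Uniqueness, Stability and the Nonlocal-to-Local Limit}
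\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend two consequences of Girsanov's theorem to SDEs with an arbitrary Borel drift and additive L\'evy noise of order $\alpha\in(1,2]$. Solutions along which the drift is $\frac{\alpha}{\alpha-1}$-integrable are unique in law. For $p>\frac{\alpha}{\alpha-1}$, the total variation distance between two solutions is controlled, uniformly in the dimension, by the $L^p$ distance between their drifts along one of them. For isotropic stable noise the stability index may vary as well, with a constant that then depends on the dimension. This gives the rate $2-\alpha$ in the nonlocal-to-local limit for singular, supercritical drifts. The exponent $\frac{\alpha}{\alpha-1}$ is sharp, and the endpoint is decided in each case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring question in the theory of the equation
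\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t b(s,X_s)\dd s+Z_t,\qquad t\in[0,T],
\end{equation}
is how little one needs to know about the drift $b$. For Brownian noise, Girsanov's theorem gives a clean answer: it is enough to control $b$ \emph{along the solution}. Solutions with $\int_0^T|b(t,X_t)|^2\dd t<\infty$ a.s.\ are unique in law \cite[Proposition 5.3.10]{KS91}. By Pinsker's inequality, replacing $b$ by $c$ moves the law by at most a constant times $(\mE\int_0^T|b-c|^2(t,X_t)\dd t)^{1/2}$ in total variation; see \cite{BRS16} for Fokker--Planck versions. For a pure jump noise this route is closed, because even a constant drift makes the path laws mutually singular. For the same reason it cannot compare a stable noise with a Brownian one. The existing theory therefore places conditions on $b$ as a function on the whole space.

One instance is the nonlocal-to-local limit, where $Z$ is $\alpha$-stable and $\alpha\uparrow2$. The optimal rate $2-\alpha$ was obtained for smooth drifts of linear growth by Deng, Schilling and Xu \cite{DSX25} in Wasserstein distance, and by Deng, Li, Schilling and Xu \cite{DLSX24} in total variation. Liu, Ren and Wu \cite{LRW26} reached H\"older drifts through heat kernel estimates. Wu and Zhao \cite{WZ26}, whose work is the starting point of this paper, looked for minimal assumptions. Using Stein's method, they obtained the same rate for invariant measures when $b$ is dissipative, locally bounded and of controlled exponential growth.

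A second instance is uniqueness in law for $\alpha\in(1,2)$. It is known for bounded drifts \cite{Kom84}, for Kato class drifts \cite{CW16}, and for $b\in L^r_tL^s_x$ with $d/s+\alpha/r<\alpha-1$ \cite{Jin18}. Kinzebulatov and Yue \cite{KY26} recently proved existence and conditional uniqueness for drifts with a small critical Morrey norm. These conditions are all subcritical or critical under scaling. Beyond them, weak solutions were constructed by Butkovsky and Gallay \cite{BG23}; for supercritical uniqueness in the Brownian case see \cite{GP24}.

We show that both problems are governed by integrability of the drift along the solution, with the exponent $2$ replaced by
\[
\alpha':=\frac{\alpha}{\alpha-1}.
\]
No regularity, local boundedness, smallness or divergence condition is imposed on $b$.

\subsection{Assumption and Main Results}

Fix $T>0$. Let $Z$ be a L\'evy process in $\mR^d$, $d\geq1$, with generator $\cA$ and semigroup $P_tf(x)=\mE f(x+Z_t)$. Our standing hypothesis concerns the noise only.

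\begin{assumption}[Smoothing of order $\alpha$]\label{aspt}
For some $\alpha\in(1,2]$ and $C_0>0$,
\[
\|\nabla P_tf\|_\infty\leq C_0\,t^{-1/\alpha}\|f\|_\infty,\qquad t\in(0,T],\ f\in C_b^\infty(\mR^d).
\]
\end{assumption}

This holds for every nondegenerate $\alpha$-stable process, including the cylindrical one (see \cite{SSW12}), and it persists when an independent L\'evy process is added. The isotropic process $Z^\alpha$, with generator $\cA_\alpha=-(-\Delta)^{\alpha/2}$, satisfies it with $C_0=1$ in every dimension. Note that $Z^2=\sqrt2\,W$.

A \emph{solution} of \eqref{eq:sde} is a weak solution: $X$ is c\`adl\`ag and adapted to a filtration for which $Z$ is a L\'evy process, and the integral converges absolutely a.s. It has \emph{finite $p$-energy} if $\int_0^T|b(t,X_t)|^p\dd t<\infty$ a.s. For a Borel field $a$ we put
\[
\|a\|_{X,p}:=\Big(\mE\int_0^T|a(t,X_t)|^p\dd t\Big)^{1/p}.
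\]
We write $\cL(\xi)$ for the law of $\xi$, and $\|\mu\|_\TV=\sup_{|f|\leq1}\la f,\mu\ra$.

\begin{theorem}[Uniqueness and stability]\label{thm:main}
Let Assumption \ref{aspt} hold, and let $b,c:[0,T]\times\mR^d\to\mR^d$ be Borel.
\begin{enumerate}[(a)]
\item Two solutions of \eqref{eq:sde} with finite $\alpha'$-energy and the same initial law have the same law on path space.
\item Let $p>\alpha'$. Let $X$ be a solution with drift $b$ such that $\|b\|_{X,p}<\infty$, and let $Y$ be a solution with drift $c$ and finite $p$-energy. Then
\begin{equation}\label{eq:stab}
\|\cL(X_T)-\cL(Y_T)\|_\TV\leq\|\cL(X_0)-\cL(Y_0)\|_\TV+C(1+\|b\|_{X,p})^{p-1}\|b-c\|_{X,p},
\end{equation}
where $C=C(\alpha,p,C_0,T)$ is independent of $d$.
\end{enumerate}
\end{theorem}

In the second theorem the noise changes too.

\begin{theorem}[Change of the stability index]\label{thm:index}
Let $\alpha\in(1,2]$, $p>\alpha'$, $\gamma\in(0,1]$ and $M>0$. Let $X$ be a solution with noise $Z^\alpha$ and Borel drift $b$ such that $\|b\|_{X,p}\leq M$ and
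\begin{equation}\label{eq:init}
\|\cL(X_0+z)-\cL(X_0)\|_\TV\leq M|z|^\gamma,\qquad z\in\mR^d.
\end{equation}
Then, for every $\beta\in(1,2]$ and every solution $Y$ with noise $Z^\beta$, Borel drift $c$ and finite $p$-energy,
\begin{equation}\label{eq:index}
\|\cL(X_T)-\cL(Y_T)\|_\TV\leq\|\cL(X_0)-\cL(Y_0)\|_\TV+C\big(|\alpha-\beta|+\|b-c\|_{X,p}\big),
\end{equation}
where $C=C(d,\alpha,p,\gamma,M,T)$.
\end{theorem}

For $\alpha=2$ and $c=b$ this is the nonlocal-to-local limit at the optimal rate. The constant sees the drift only through one moment of order $p>2$ along the limiting diffusion. The stationary version says that Stein's method needs no bound on derivatives of the solution to the Poisson equation.

\begin{theorem}[Invariant measures]\label{thm:inv}
Let $p>2$ and $r\in[0,2)$. Let $\pi$ be a probability measure with moments of all orders, let $b\in L^p(\pi)$, and assume that $\la\Delta\phi+b\cdot\nabla\phi,\pi\ra=0$ for all $\phi\in C_c^\infty(\mR^d)$. Let $\beta\in(r\vee1,2]$, $R\geq2$, let $c$ be a locally bounded Borel field, and let $\tilde\pi$ be a probability measure. Suppose that for each $f\in C_c^\infty(\mR^d)$ with $|f|\leq1$ the equation
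\[
\cA_\beta u+c\cdot\nabla u=f-\la f,\tilde\pi\ra
\]
has a distributional solution $u\in C^1(\mR^d)$ with $|u(x)|\leq R(1+|x|)^r$. Then
\[
\|\pi-\tilde\pi\|_\TV\leq CR\big(2-\beta+\|b-c\|_{L^p(\pi)}\big),
\]
where $C$ depends only on $d,p,r,\|b\|_{L^p(\pi)}$ and the moments of $\pi$.
\end{theorem}

The exponents in Theorems \ref{thm:main} and \ref{thm:index} are optimal, already for drifts that are bounded in space.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $d\geq1$, $T=1$, $\alpha\in(1,2]$, $Z=Z^\alpha$, and set $E_p(b)=\int_0^1\|b(t,\cdot)\|_\infty^p\dd t$.
\begin{enumerate}[(a)]
\item For $1\leq p<\alpha'$ there is $b$ with $E_p(b)<\infty$ such that \eqref{eq:sde} has two solutions starting from $0$ with different laws.
\item Let $\alpha<2$ and $\eps>0$. There is a bounded $b$ with $E_{\alpha'}(b)\leq\eps$ such that the solution with standard Gaussian initial law satisfies $\|\cL(X_1)-\cL(X_0+Z_1)\|_\TV\geq2-\eps$.
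\item Let $\beta\in(1,2]$, $\beta\neq\alpha$. There is a bounded $b$ with $E_{\alpha'}(b)\leq1$ such that the solutions $X$ and $Y$ with drift $b$, standard Gaussian initial law, and noises $Z^\alpha$ and $Z^\beta$ satisfy $\|\cL(X_1)-\cL(Y_1)\|_\TV\geq10^{-3}$.
\end{enumerate}
\end{proposition}

\begin{remark}
\begin{enumerate}[(i)]
\item For $Z=Z^\alpha$ with $\alpha<2$, uniqueness among solutions of finite $p$-energy therefore holds for all drifts exactly when $p\geq\alpha'$, while \eqref{eq:stab} and \eqref{eq:index} hold exactly when $p>\alpha'$. The failure of \eqref{eq:stab} at the endpoint has no Brownian counterpart.
\item If $b\in L^{\alpha'}_{\rm loc}([0,T]\times\mR^d)$, then every solution with locally bounded marginal densities has finite $\alpha'$-energy. Such solutions, the natural ones for divergence-free drifts, are thus unique in law. The subcritical theory needs a space-time exponent above $(d+\alpha)/(\alpha-1)$.
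\item In the setting of \cite{WZ26}, Lemma 3.1 and Proposition 3.3(a) of that paper supply the moments of $\pi$ and the bound on $u$, and its growth condition implies $b\in L^p(\pi)$ for some $p>2$. Its main estimate then follows from Theorem \ref{thm:inv} with $c=b$.
\item We do not assert existence of solutions, which fails for general Borel drifts. The energy condition on $Y$ is automatic when $c$ is locally bounded. In particular, \eqref{eq:stab} and \eqref{eq:index} apply to truncations and smooth approximations of a singular $b$.
\end{enumerate}
\end{remark}

\subsection{Methodology}

All estimates are taken against the law of a solution, and never against Lebesgue measure.

\medskip\noindent
{\em Step 1: Follow a $\chi^2$-distance along the free flow.} For uniqueness, we smooth two laws with the noise for a time $h$ and differentiate their $\chi^2$-distance. The drift contributes a flux that is quadratic in the fluctuation of the relative density. The same fluctuation measures the information lost in smoothing, and the resulting inequality closes exactly at $p=\alpha'$. The model for this argument is the energy flux estimate for the Euler equations in \cite{CET94} and its endpoint form in \cite{CCFS08}.

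\medskip\noindent
{\em Step 2: Estimate gradients against the law.} For stability we use the backward Kolmogorov equation. With $\mu=\cL(X_t)(\mathrm{d}x)\dd t$ and $q=p/(p-1)<\alpha$, we prove
\[
\int|\nabla u|^q\dd\mu\leq C\Big(1+\|b\|_{X,p}^p+\int|(\partial_t+\cA)u|\dd\mu\Big),\qquad|u|\leq1.
\]
This is a Gagliardo--Nirenberg inequality for a weight that may vanish or blow up. When $(\partial_t+\cA)u=-c\cdot\nabla u$, the last term is absorbed whatever the size of $c$ in $L^p(\mu)$.

\medskip\noindent
{\em Step 3: Replace the law by a regular weight.} To change the noise, we need Step 2 for $\cA_\beta$ and the law of an $\alpha$-stable equation. Comparison with the free flow over short times, in the spirit of \cite{FP10,DR14}, gives fractional smoothness of a root of the density; compare also \cite{BPS18}. A thresholding procedure, inspired by nonlinear approximation \cite{DJP92}, then produces a comparable weight with more than $\alpha$ derivatives in $L^1$.

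\medskip\noindent
{\em Step 4: Represent $\cA_\alpha-\cA_\beta$.} The idea of pairing this operator with the law, and of sharing its derivatives between the law and $u$, is taken from \cite{WZ26}. We implement it with finite differences of high order, which represent $\cA_s$ smoothly in $s$ up to $s=2$.

\begin{table}[H]
\centering
\begin{tabular}{c|c|c}
\hline
\textbf{Conditions} & \textbf{Estimates} & \textbf{Conclusions}\\
\hline
$p=\alpha'$ & Proposition \ref{prop:chi} & Theorem \ref{thm:main}(a)\\
\hline
$p>\alpha'$ & Proposition \ref{prop:grad} & Theorem \ref{thm:main}(b)\\
\hline
$p>\alpha'$, isotropic noise & Propositions \ref{prop:reg} and \ref{prop:diff} & Theorems \ref{thm:index} and \ref{thm:inv}\\
\hline
\end{tabular}
\end{table}

\paragraph{\bf Notations and Conventions}
Constants $C$ may differ between occurrences. The conjugate exponent of $r$ is $r'$, and $q=p'$ throughout.
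\begin{itemize}
\item $C_b^\infty$ consists of the smooth functions that are bounded together with each derivative. We write $u_t=u(t,\cdot)$, identify measures with their densities, and set $0/0=0$.
\item For a Borel family of measures $(\omega_t)_{t\in[0,T]}$, the space $L^r(\omega)$ refers to $\omega_t(\mathrm{d}x)\dd t$ on $[0,T]\times\mR^d$.
\item For $f,g\geq0$ and $m\geq1$, let $H_m(f,g)=\int|f^{1/m}-g^{1/m}|^m$. Then $H_m^{1/m}$ is a metric, and $H_m$ is nonincreasing in $m$. For probability densities, H\"older's inequality gives
\begin{equation}\label{eq:H}
H_m(f,g)\leq\|f-g\|_1\leq2m\,H_m(f,g)^{1/m}.
\end{equation}
\end{itemize}

\section{Two Auxiliary Tools: Scores and Weights}

This section first upgrades Assumption \ref{aspt} to a bound on all moments of the score of $Z_t$. It then introduces the families of measures against which we integrate.

\subsection{Scores}

The next lemma is a directional variant of a one-dimensional theorem of Bobkov \cite{Bob19}. The use of mixtures of uniform laws goes back to \cite{BCG14}.

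\begin{lemma}\label{lem:score}
Under Assumption \ref{aspt}, for $t\in(0,T]$ the variable $Z_t$ has a density $K_t\in C_b^\infty$ with integrable derivatives. For every $m\in[1,\infty)$ and every unit vector $e$,
\begin{equation}\label{eq:score}
\Big(\int_{\mR^d}\Big|\frac{\partial_eK_t}{K_t}\Big|^mK_t\dd x\Big)^{1/m}\leq C_mC_0\,t^{-1/\alpha},
\end{equation}
where $C_m$ depends only on $m$. Consequently, for $p\in(1,\infty)$ and bounded Borel $f$,
\begin{equation}\label{eq:gradP}
|\nabla P_tf|\leq C_pC_0\,t^{-1/\alpha}(P_t|f|^q)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
By Assumption \ref{aspt}, $\partial_e\cL(Z_t)$ is a measure of total variation at most $C_0t^{-1/\alpha}$. Since $\cL(Z_t)=\cL(Z_{t/k})^{*k}$ for every $k$, all its derivatives are finite measures. The first claim follows by Sobolev embedding.

For \eqref{eq:score} we may take $m\geq2$ to be an integer. Let $n=2m+1$, and write $Z_t=\xi_1+\dots+\xi_n$ with independent summands of density $f=K_{t/n}$. Put $B=\|\partial_ef\|_1\leq nC_0t^{-1/\alpha}$. Realize $\xi_i$ by choosing independent points $(\xi_i,\eta_i)$ uniformly in $\{(x,\eta):0<\eta<f(x)\}$. Let $I_i$ be the component of $\{f>\eta_i\}\cap(\xi_i+\mR e)$ that contains $\xi_i$, and let $L_i$ be its length. Given the segment $I_i$, the point $\xi_i$ is uniform on it. Counting components with the coarea formula on each line gives $\mE L_i^{-1}=B/2$. Hence the median $L$ of $L_1,\dots,L_n$ satisfies
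\[
\mP(L\leq r)\leq2^n(Br)^{m+1},\qquad\text{so that}\qquad\mE L^{-m}\leq C_mB^m.
\]

Select $m+1$ segments of length at least $L$, and cut each into equal pieces of length in $[L,2L]$. Condition on all segments, on the pieces containing the selected $\xi_i$, and on the other $\xi_i$. Then $Z_t$ is a constant plus $L\zeta e$, where $\zeta$ is a sum of $m+1$ independent uniform variables on intervals $[0,l_i]$ with $l_i\in[1,2]$. The density $g$ of $\zeta$ is $C^1$, log-concave and symmetric on $[0,l]$, where $l=\sum l_i$. It equals $x^m/(m!\prod l_i)$ on $[0,1]$. So $|g'/g|\leq m$ on $[1,l-1]$, and $\int|g'/g|^mg\leq3m^m$. Conditional integration by parts and H\"older's inequality yield, for $\phi\in C_c^\infty$,
\[
|\mE\,\partial_e\phi(Z_t)|=\big|\mE\big[\phi(Z_t)L^{-1}(g'/g)(\zeta)\big]\big|\leq C_mB\,\big(\mE|\phi(Z_t)|^{m'}\big)^{1/m'}.
\]
By duality this is \eqref{eq:score}. Finally, \eqref{eq:gradP} follows from H\"older's inequality applied to $\partial_eP_tf(x)=-\int f(x+y)\partial_eK_t(y)\dd y$.
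\end{proof}

\begin{lemma}\label{lem:iso}
For $\alpha\in(1,2]$, the process $Z^\alpha$ satisfies Assumption \ref{aspt} for all $T$ with $C_0=1$. Moreover, for every probability measure $\nu$, $m\geq1$, $s,t\geq h>0$ and $z\in\mR^d$,
\[
H_m\big((K_t*\nu)(\cdot+z),K_s*\nu\big)^{1/m}\leq C(d,m)\big(|t-s|/h+|z|h^{-1/\alpha}\big).
\]
\end{lemma}

\begin{proof}
By subordination, $Z_t^\alpha$ has the law of $t^{1/\alpha}\sqrt{2S}\,N$. Here $N$ is standard Gaussian and $S$ is independent of $N$, with $\mE S^{-1/2}=\Gamma(1+1/\alpha)/\Gamma(3/2)\leq2/\sqrt\pi$ (see \cite[(25.5)]{Sat99}; $S=1$ if $\alpha=2$). Thus $\|\partial_eK_t\|_1\leq t^{-1/\alpha}\,\mE(2S)^{-1/2}\leq t^{-1/\alpha}$.

Differentiating the Gaussian mixture in $t$ shows that $(\partial_t\log K_t)(Z_t^\alpha)$ is a conditional expectation of $(|N|^2-d)/(\alpha t)$. Its $L^m$ norm is therefore at most $C/t$. For $D=\partial_t$ or $D=\partial_e$, H\"older's inequality gives
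\[
\big|D(K_t*\nu)^{1/m}\big|^m\leq\big(|D\log K_t|^mK_t\big)*\nu.
\]
So $\|D(K_t*\nu)^{1/m}\|_m$ is at most $C/t$, respectively $Ct^{-1/\alpha}$. Integrating in time and in space proves the claim.
\end{proof}

\subsection{Weights}

\begin{definition}[Weights]
A Borel family $(\omega_t)_{t\in[0,T]}$ of finite nonnegative measures is an \emph{$\cA$-weight}, with drift $a\in L^1(\omega)$ and source $(k_t)$, if the $k_t$ are signed measures with $\int_0^T\|k_t\|_\TV\dd t<\infty$ and
\begin{equation}\label{eq:weight}
\la\phi_t,\omega_t\ra-\la\phi_s,\omega_s\ra=\int_s^t\Big[\la(\partial_r+\cA+a\cdot\nabla)\phi_r,\omega_r\ra+\la\phi_r,k_r\ra\Big]\dd r
\end{equation}
for all $s<t$ and $\phi\in C_b^\infty([s,t]\times\mR^d)$. Its \emph{$p$-size} is
\[
\sup_t\omega_t(\mR^d)+\|a\|_{L^p(\omega)}^p+\int_0^T\|k_t\|_\TV\dd t.
\]
\end{definition}

If $X$ solves \eqref{eq:sde} and $\|b\|_{X,p}<\infty$, then by It\^o's formula its marginals form a weight with drift $b$ and no source. If $X$ only has finite $p$-energy, we use the \emph{killed laws}
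\begin{equation}\label{eq:killed}
\la f,\omega_t^\lambda\ra:=\mE\Big[f(X_t)\exp\Big(-\lambda\int_0^t|b(s,X_s)|^p\dd s\Big)\Big],\qquad\lambda>0.
\end{equation}
The exponential is absolutely continuous in $t$, so
\begin{equation}\label{eq:eps}
\eps_X(\lambda):=\lambda\|b\|_{L^p(\omega^\lambda)}^p=1-\omega_T^\lambda(\mR^d)\longrightarrow0\qquad(\lambda\downarrow0).
\end{equation}
It\^o's formula now shows that $\omega^\lambda$ is a weight of finite $p$-size, with drift $b$ and source $-\lambda|b|^p\omega_t^\lambda$. Also $\|\omega_t^\lambda-\cL(X_t)\|_\TV\leq\eps_X(\lambda)$ for all $t$.

\section{Properties of Fokker--Planck and Kolmogorov Equations}

Here we prove the four estimates listed in the table above. The first two hold under Assumption \ref{aspt}, and the last two concern isotropic noise.

\subsection{The forward equation at the critical exponent}

\begin{proposition}[Comparison of killed laws]\label{prop:chi}
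Let Assumption \ref{aspt} hold. Let $\omega^1,\omega^2$ be $\cA$-weights of finite $\alpha'$-size with masses at most one and $\omega_0^1=\omega_0^2$. Suppose that they have the same drift $b$, and sources $-V\omega_t^i$ for one Borel function $V\geq0$. Then
\[
\|\omega_T^1-\omega_T^2\|_\TV^2\leq8\|V\|_{L^1(\omega^1+\omega^2)}.
\]
\end{proposition}

\begin{proof}
Put $\omega=\omega^1+\omega^2$ and $\nu_t=\omega_t^1-\omega_t^2=v_t\omega_t$, with $v$ jointly Borel and $|v|\leq1$. For $h\in(0,T]$ let
\[
w_{t,h}=\frac{K_h*\nu_t}{K_h*\omega_t},\qquad\Psi(t,h)=\int w_{t,h}^2\,(K_h*\omega_t)\dd y,\qquad\Psi(t,0)=\la v_t^2,\omega_t\ra.
\]
Expanding the square gives
\begin{equation}\label{eq:G}
G(t,h):=\iint\big(v_t(x)-w_{t,h}(y)\big)^2K_h(y-x)\,\omega_t(\mathrm{d}x)\dd y=\Psi(t,0)-\Psi(t,h).
\end{equation}
Set $g(h)=h^{-1}\int_0^TG(t,h)\dd t$, so that $g(h)\leq2T/h$. For a vector field $a$ define the flux
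\[
\Pi_a(t,h)=\iint\big(v_t(x)-w_{t,h}(y)\big)^2\,a(t,x)\cdot\nabla K_h(y-x)\,\omega_t(\mathrm{d}x)\dd y.
\]
Apply H\"older's inequality for the measure $K_h(y-x)\,\omega_t(\mathrm{d}x)\dd y\dd t$. By \eqref{eq:score} and $|v-w|\leq2$, for every $r\in(1,\infty)$,
\begin{equation}\label{eq:flux}
\int_0^T|\Pi_a(t,h)|\dd t\leq C_r\|a\|_{L^r(\omega)}\,h^{\frac1{r'}-\frac1\alpha}\,g(h)^{\frac1{r'}}.
\end{equation}

\medskip\noindent
\emph{Step 1: the balance inequality.} Fix $\tau\in(0,T]$ and $y\in\mR^d$. For $t<\tau$, the function $K_{\tau-t}(y-x)$ of $(t,x)$ is annihilated by $\partial_t+\cA$. By \eqref{eq:weight}, the functions $A(t)=(K_{\tau-t}*\nu_t)(y)$ and $B(t)=(K_{\tau-t}*\omega_t)(y)$ are locally absolutely continuous on $[0,\tau)$, with
\[
A'(t)=-\int\big[b(t,x)\cdot\nabla K_{\tau-t}(y-x)+V(t,x)K_{\tau-t}(y-x)\big]v_t(x)\,\omega_t(\mathrm{d}x).
\]
The same formula without the factor $v_t(x)$ gives $B'$. The map $(A,B)\mapsto A^2/B$ is Lipschitz on the cone $|A|\leq B$. Hence $(A^2/B)'=2wA'-w^2B'$ a.e., where $w=A/B$; both sides vanish a.e.\ on $\{B=0\}$.

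Integrate in $y$, and use $2wv-w^2=v^2-(v-w)^2$ together with $\int\nabla K_h=0$. We obtain
\[
\frac{\mathrm{d}}{\mathrm{d}t}\Psi(t,\tau-t)\leq Q(t,\tau-t),\qquad Q(t,h):=|\Pi_b(t,h)|+4\la V_t,\omega_t\ra.
\]
For $\phi\in C_b^\infty(\mR^d)$ we have $\Psi(t,h)\geq2\la P_h\phi,\nu_t\ra-\la P_h(\phi^2),\omega_t\ra$. As $(t,h)\to(\tau,0)$, the right side tends to $2\la\phi,\nu_\tau\ra-\la\phi^2,\omega_\tau\ra$, whose supremum over $\phi$ is $\Psi(\tau,0)$. Therefore
\[
\Psi(\tau,0)\leq\Psi(t_0,\tau-t_0)+\int_{t_0}^\tau Q(t,\tau-t)\dd t,\qquad0\leq t_0<\tau.
\]
Take $t_0=(\tau-h)_+$, recall that $\Psi(0,\cdot)=0$, and integrate over $\tau\in(0,T]$. By \eqref{eq:G},
\begin{equation}\label{eq:balance}
\int_{T-h}^T\Psi(t,0)\dd t+\int_0^{T-h}G(t,h)\dd t\leq\int_0^h\int_0^TQ(t,s)\dd t\dd s.
\end{equation}

\medskip\noindent
\emph{Step 2: $g$ is bounded.} Since $G(t,h)\leq\Psi(t,0)$, the left side of \eqref{eq:balance} is at least $hg(h)$. For $r=\alpha'$ the power of $h$ in \eqref{eq:flux} is zero. So there is a finite $C_1$, depending on $b$ and $V$, such that
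\[
g(h)\leq C_1+\frac{C_1}h\int_0^hg(s)^{1/\alpha}\dd s,\qquad h\in(0,T].
\]
Inserting $g(s)\leq2T/s$ gives $g(h)\leq C_2h^{-1/\alpha}$. On the other hand, Young's inequality gives
\[
g(h)\leq C_3+\frac1{2\alpha'h}\int_0^hg(s)\dd s.
\]
As $h^{-1}\int_0^hs^{-1/\alpha}\dd s=\alpha'h^{-1/\alpha}$, induction yields $g(h)\leq2C_3+2^{-n}C_2h^{-1/\alpha}$ for all $n$. Thus $g\leq2C_3$.

\medskip\noindent
\emph{Step 3: the flux vanishes.} The flux is linear in $a$. Use \eqref{eq:flux} with $r=2\alpha'$ for $b\1_{\{|b|\leq N\}}$, where the power of $h$ is positive, and with $r=\alpha'$ for $b\1_{\{|b|>N\}}$. By Step 2,
\[
\limsup_{h\downarrow0}\int_0^T|\Pi_b(t,h)|\dd t\leq C\big\|b\1_{\{|b|>N\}}\big\|_{L^{\alpha'}(\omega)}.
\]
The right side tends to zero as $N\to\infty$. Now \eqref{eq:balance} gives
\[
\limsup_{h\downarrow0}\frac1h\int_{T-h}^T\Psi(t,0)\dd t\leq4\|V\|_{L^1(\omega)}.
\]
If $\phi\in C_b^\infty$ and $|\phi|\leq1$, then $\la\phi,\nu_t\ra^2\leq2\Psi(t,0)$, and $\la\phi,\nu_t\ra$ is continuous in $t$. The assertion follows.
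\end{proof}

\subsection{The backward equation}

\begin{proposition}[Weighted gradient estimate]\label{prop:grad}
Let Assumption \ref{aspt} hold, let $p>\alpha'$, and let $\omega$ be an $\cA$-weight of $p$-size at most $\Lambda$. Let $u\in C_b^\infty([0,T]\times\mR^d)$ with $|u|\leq1$, and put $F=\|(\partial_t+\cA)u\|_{L^1(\omega)}$. Then
\[
\|\nabla u\|_{L^q(\omega)}^q+\sup_{0<h<T}\frac1h\int_0^{T-h}\la|u_t-P_hu_{t+h}|,\omega_t\ra\dd t\leq C(\Lambda+F),
\]
where $C=C(\alpha,p,C_0,T)$.
\end{proposition}

\begin{proof}
Let $a$ and $k$ be the drift and the source of $\omega$. For $0\leq h<T$ set $w_t^h=u_t-P_hu_{t+h}$ and
\[
W(h)=\int_0^{T-h}\la|w_t^h|,\omega_t\ra\dd t,\qquad n(h)=\Big(\int_0^{T-h}\la|\nabla P_hu_{t+h}|^q,\omega_t\ra\dd t\Big)^{1/q}.
\]
Let $n(h)=0$ for $h\geq T$. The number $N=\sup_{h\geq0}n(h)$ is finite because $\nabla u$ is bounded. Put $D=F+\Lambda+\Lambda^{1/p}N$.

\medskip\noindent
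\emph{Step 1: $W(h)\leq2hD$.} Fix $t\leq T-h$, and let $v_s=u_s-P_{t+h-s}u_{t+h}$ for $s\in[t,t+h]$. Then $|v|\leq2$, $v_{t+h}=0$ and $(\partial_s+\cA)v=(\partial_s+\cA)u$. Let $\phi=(v^2+\eta^2)^{1/2}-\eta$ with $\eta>0$. Since $\cA\Phi(v)\geq\Phi'(v)\cA v$ for smooth convex $\Phi$, we have
\[
(\partial_s+\cA)\phi\geq-|(\partial_s+\cA)u|,\qquad|\nabla\phi|\leq|\nabla v|,\qquad0\leq\phi\leq2.
\]
Insert $\phi$ in \eqref{eq:weight} and let $\eta\downarrow0$. This gives
\[
\la|w_t^h|,\omega_t\ra\leq\int_t^{t+h}\Big[\big\la|(\partial_s+\cA)u_s|+|a||\nabla u_s|+|a||\nabla P_{t+h-s}u_{t+h}|,\omega_s\big\ra+2\|k_s\|_\TV\Big]\dd s.
\]
Integrate in $t$ and pass to the variables $s$ and $r=t+h-s\in[0,h]$. By H\"older's inequality,
\[
W(h)\leq hF+\Lambda^{1/p}\int_0^h\big(n(0)+n(r)\big)\dd r+2h\Lambda\leq2hD.
\]

\medskip\noindent
\emph{Step 2: a Harnack inequality with an additive error.} Let $\psi\in C_b^\infty(\mR^d)$ with $0\leq\psi\leq2$. By Young's inequality and \eqref{eq:gradP},
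\[
|a||\nabla P_r\psi|\leq|a|^p+|\nabla P_r\psi|^q\leq|a|^p+Cr^{-q/\alpha}P_r\psi.
\]
Put $\ell(r)=\la|a|^p,\omega_r\ra+2\|k_r\|_\TV$ and $y(s)=\la P_{t+h-s}\psi,\omega_s\ra$. By \eqref{eq:weight}, for $s\in[t,t+h]$,
\[
y(s)\leq y(t+h)+\int_t^{t+h}\ell(r)\dd r+C\int_s^{t+h}(t+h-r)^{-q/\alpha}y(r)\dd r.
\]
Since $q<\alpha$, Gronwall's lemma yields
\begin{equation}\label{eq:harnack}
\la P_h\psi,\omega_t\ra\leq C\la\psi,\omega_{t+h}\ra+C\int_t^{t+h}\ell(r)\dd r.
\end{equation}
By uniform approximation, this also holds for $\psi=|w_{t+h}^h|$.

\medskip\noindent
\emph{Step 3: summation over scales.} For $t\leq T-2h$ we have $P_hu_{t+h}-P_{2h}u_{t+2h}=P_hw_{t+h}^h$. By \eqref{eq:gradP}, the bound $|w^h|\leq2$, \eqref{eq:harnack} and Step 1,
\[
\int_0^{(T-2h)_+}\la|\nabla P_hw_{t+h}^h|^q,\omega_t\ra\dd t\leq Ch^{-q/\alpha}\big(W(h)+h\Lambda\big)\leq Ch^{1-q/\alpha}D.
\]
The times $t\in[(T-2h)_+,T-h]$ contribute at most $C\Lambda h^{1-q/\alpha}$ to $n(h)^q$, by Assumption \ref{aspt}. Thus
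\[
n(h)\leq n(2h)+Ch^{1/q-1/\alpha}D^{1/q},\qquad0<h<T.
\]
Summing over $h,2h,4h,\dots$ and using $n(0)=\lim_{h\downarrow0}n(h)$, we find $N^q\leq C(F+\Lambda+\Lambda^{1/p}N)$. Young's inequality gives $N^q+D\leq C(\Lambda+F)$. Together with Step 1, this is the claim.
\end{proof}

\subsection{Regularity of the densities}

For the rest of this section, $\alpha\in(1,2]$ and $p>\alpha'$ are fixed, and $K_t$ is the density of $Z_t^\alpha$. Put $\kappa=p-1-p/\alpha>0$. For $y=(\tau,z)\in\mR^{1+d}$ let $\|y\|=|\tau|^{1/\alpha}\vee|z|$.

\begin{definition}[Regular densities]
Let $\sigma>\alpha$, let $m\geq\sigma$ be an integer, and let $\Lambda>0$. The class $\cR(\sigma,m,\Lambda)$ consists of the functions $\rho\geq0$ on $\mR^{1+d}$ such that
\[
\|\rho\|_{L^1(\mR^{1+d})}\leq\Lambda\qquad\text{and}\qquad H_m\big(\rho(\cdot+y),\rho\big)\leq\Lambda\|y\|^\sigma,\quad y\in\mR^{1+d}.
\]
\end{definition}

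\begin{proposition}[Regularity of the law]\label{prop:reg}
Let $\mu$ be an $\cA_\alpha$-weight of probability measures with drift $b$ and no source, and let $\|b\|_{L^p(\mu)}\leq M$.
\begin{enumerate}[(a)]
\item For $t>0$ the measure $\mu_t$ has a density, and for $0\leq s<t\leq T$,
\begin{equation}\label{eq:root}
H_p(\mu_t,K_{t-s}*\mu_s)\leq C(\alpha,p)\,(t-s)^\kappa\int_s^t\la|b|^p,\mu_r\ra\dd r.
\end{equation}
\item If $\mu_0$ satisfies \eqref{eq:init}, then the density of $\mu$ extends from $[0,T]\times\mR^d$ to an element of $\cR(\sigma,m,\Lambda)$. Here $\sigma,m$ depend only on $\alpha,p,\gamma$, and $\Lambda=\Lambda(d,\alpha,p,\gamma,M,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $\eta>0$ and $y\in\mR^d$, and let $\varphi(r)=(K_{t-r+\eta}*\mu_r)(y)>0$ for $r\in[s,t]$. By \eqref{eq:weight} and H\"older's inequality, $|\varphi'|\leq\varphi^{1/q}\psi^{1/p}$, where
\[
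\psi(r,y)=\int\big|b(r,x)\cdot\nabla\log K_{t-r+\eta}(y-x)\big|^pK_{t-r+\eta}(y-x)\,\mu_r(\mathrm{d}x).
\]
Hence $|(\varphi^{1/p})'|\leq\psi^{1/p}$. Minkowski's inequality in $y$ and \eqref{eq:score} give
\[
H_p(K_\eta*\mu_t,K_{t-s+\eta}*\mu_s)^{1/p}\leq C\int_s^t(t-r)^{-1/\alpha}\la|b|^p,\mu_r\ra^{1/p}\dd r.
\]
By H\"older's inequality in time, the $p$-th power of the right side is bounded by the right side of \eqref{eq:root}. Using \eqref{eq:H} and letting $\eta\downarrow0$, we first get
\begin{equation}\label{eq:tv}
\|\mu_t-K_{t-s}*\mu_s\|_\TV\leq CM(t-s)^{\kappa/p}.
\end{equation}
So $\mu_t$ is a limit in total variation of absolutely continuous measures, and it has a density. Then $K_\eta*\mu_t\to\mu_t$ in $L^1$, and \eqref{eq:root} follows.

\medskip\noindent
(b) Condition \eqref{eq:init} implies that $\mu_0$ has a density. Continue $\mu$ beyond $T$ with zero drift, and then set $\mu_{-t}=\mu_t$. Let $\kappa_1=(\kappa/p)\wedge(\gamma/\alpha)$. Choose $\vartheta\in(0,1)$ and an integer $m$ such that
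\[
\sigma:=\alpha(1-\vartheta)(1+\kappa_1)>\alpha,\qquad m\geq p\vee(\sigma/\vartheta).
\]
Let $y=(\tau,z)$ with $\ell=\|y\|\in(0,1]$, and put $h=\ell^{\alpha(1-\vartheta)}\geq|\tau|$.

For $t\geq2h$, compare both $\mu_t$ and $\mu_{t+\tau}$ with the free evolution of $\mu_{t-2h}$. By \eqref{eq:root}, the inequality $H_m\leq H_p$ and Lemma \ref{lem:iso},
\[
H_m\big(\mu_{t+\tau}(\cdot+z),\mu_t\big)\leq Ch^\kappa\int_{t-2h}^{t+h}\la|b|^p,\mu_r\ra\dd r+C\ell^{\vartheta m}.
\]
The range $t\leq-2h$ is symmetric. For $|t|<2h$, we use \eqref{eq:tv}, \eqref{eq:init} and $\|K_r*\mu_0-\mu_0\|_1\leq M\,\mE|Z_r^\alpha|^\gamma$ to get
\[
H_m\big(\mu_{t+\tau}(\cdot+z),\mu_t\big)\leq2\sup_{0\leq r\leq3h}\|\mu_r-\mu_0\|_1+M\ell^\gamma\leq Ch^{\kappa_1}.
\]
Altogether,
\begin{equation}\label{eq:modulus}
\int_{-2}^{T+2}H_m\big(\mu_{t+\tau}(\cdot+z),\mu_t\big)\dd t\leq C\big(h^{1+\kappa_1}+\ell^{\vartheta m}\big)\leq C\ell^\sigma.
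\end{equation}
Let $\zeta(t)=(1-\operatorname{dist}(t,[0,T]))_+$ and $\rho_t=\zeta(t)^m\mu_t$. The cutoff adds a term $C|\tau|^m\leq C\ell^\sigma$ to this bound. For $\|y\|>1$ we simply use $H_m\leq2\|\rho\|_1$. Hence $\rho$ is the required extension.
\end{proof}

\subsection{The difference of two generators}

\begin{proposition}[Estimate of $\cA_\alpha-\cA_\beta$]\label{prop:diff}
Given $\sigma$ and $m$, there are $\theta\in(0,\alpha-q)$ and $C$, depending only on $d,\alpha,p,\sigma,m,T$, with the following property. Let $\rho\in\cR(\sigma,m,\Lambda)$, let $\beta\leq2$ with $|\beta-\alpha|\leq\theta$, and let $u\in C_b^\infty([0,T]\times\mR^d)$ with $|u|\leq1$. Put $F=\|(\partial_t+\cA_\beta)u\|_{L^1(\rho)}$. Then
\begin{align}
\|\nabla u\|_{L^q(\rho)}^q&\leq C(\Lambda+F),\label{eq:diff1}\\
\Big|\int_0^T\la(\cA_\alpha-\cA_\beta)u_t,\rho_t\ra\dd t\Big|&\leq C|\alpha-\beta|(\Lambda+F).\label{eq:diff2}
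\end{align}
\end{proposition}

The proof rests on a change of weight.

\begin{lemma}\label{lem:weight}
Let $\rho\in\cR(\sigma,m,\Lambda)$. There is a function $\omega$ with $\e^{-4}\rho\leq\omega\leq\e^4\rho$ a.e.\ which, for every $\beta\in(1,2]$ with $\beta\leq(\alpha+\sigma)/2$, is an $\cA_\beta$-weight with zero drift and $p$-size at most $C(d,\alpha,\sigma,m)\Lambda$.
\end{lemma}

\begin{proof}
We may assume $\rho\neq0$. All $L^1$ norms in this proof are over $\mR^{1+d}$. Let $\phi$ be the probability density proportional to $\exp(-\sqrt{1+t^2+|x|^2})$. For $j\geq0$ put
\[
\ell_j=2^{-j},\qquad\phi_j(t,x)=\ell_j^{-\alpha-d}\phi(t/\ell_j^\alpha,x/\ell_j),\qquad f_j=\rho*\phi_j>0.
\]
The first and second derivatives of $\phi$ are bounded by $C\phi$. Hence
\begin{equation}\label{eq:logder}
\ell_j^\alpha|\partial_t\log f_j|+\ell_j|\nabla\log f_j|+\ell_j^2|\nabla^2\log f_j|\leq C.
\end{equation}
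By the triangle inequality in $L^m(\phi_j(y)\dd y)$,
\begin{equation}\label{eq:fj}
H_m(f_j,\rho)\leq\int H_m\big(\rho(\cdot-y),\rho\big)\phi_j(y)\dd y\leq C\Lambda\ell_j^\sigma.
\end{equation}

We now discard the small increments of $\log f_j$. Let $\Theta$ be smooth, with $\Theta(r)=0$ for $|r|\leq1$, $\Theta(r)=r$ for $|r|\geq2$, and $|\Theta(r)-r|\leq2$. Put
\[
\eta_j=(j+1)^{-2},\qquad r_j=\log\frac{f_{j+1}}{f_j},\qquad g_j=f_0\exp\Big(\sum_{i<j}\eta_i\,\Theta(r_i/\eta_i)\Big).
\]
Then $|\log(g_j/f_j)|\leq2\sum_i\eta_i\leq4$. By \eqref{eq:logder} and the chain rule, $D_j=g_{j+1}-g_j$ satisfies
\[
|D_j|+\ell_j^\alpha|\partial_tD_j|+\ell_j^2|\nabla^2D_j|\leq C\eta_j^{-1}(f_j+f_{j+1}).
\]
It vanishes on the open set $\{|r_j|<\eta_j\}$. Outside this set,
\[
f_j+f_{j+1}\leq C\eta_j^{-m}\big|f_{j+1}^{1/m}-f_j^{1/m}\big|^m.
\]
So \eqref{eq:fj} gives
\[
\|D_j\|_1+\ell_j^\alpha\|\partial_tD_j\|_1+\ell_j^2\|\nabla^2D_j\|_1\leq C\Lambda\,\eta_j^{-m-1}\ell_j^\sigma.
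\]

For $\beta<2$ the L\'evy density of $Z^\beta$ is at most $C(2-\beta)|z|^{-d-\beta}$. Splitting the jumps at $|z|=\ell$ gives
\[
\|\cA_\beta f\|_1\leq C\ell^{-\beta}\big(\|f\|_1+\ell^2\|\nabla^2f\|_1\big),
\]
uniformly in $\beta\in(1,2]$. Since $\sigma-\beta\geq(\sigma-\alpha)/2$, it follows that
\[
\sum_{j\geq0}\big(\|D_j\|_1+\|\partial_tD_j\|_1+\|\cA_\beta D_j\|_1\big)\leq C\Lambda.
\]
The same three norms of $g_0=f_0$ are at most $C\Lambda$. The norm $\|\partial_tD_j\|_1$ controls $\sup_t\|D_j(t,\cdot)\|_{L^1(\mR^d)}$, so $g_j(t,\cdot)$ converges in $L^1(\mR^d)$, uniformly in $t$, to some $\omega_t$ of mass at most $C\Lambda$. As $f_j\to\rho$ in $L^1$, the function $\omega$ is comparable to $\rho$ as claimed. By symmetry of $\cA_\beta$, each $g_j$ satisfies \eqref{eq:weight} with zero drift and source $(\partial_t-\cA_\beta)g_j$. These sources converge in $L^1$, which completes the proof.
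\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Choose $\theta\in(0,\alpha-q)$ with $4m\theta\leq\sigma-\alpha$, and an integer $n$ with $n\theta\geq\alpha+2\theta$. By Lemma \ref{lem:iso}, all the processes $Z^\beta$ under consideration satisfy Assumption \ref{aspt} with the same order $\alpha-\theta>q$ and the same constant $1\vee T$. Let $P^\beta$ denote the semigroup of $Z^\beta$. Proposition \ref{prop:grad}, applied to the weight of Lemma \ref{lem:weight}, gives \eqref{eq:diff1}. For $h>0$ put $w_t=u_t-P_h^\beta u_{t+h}$ if $t\leq T-h$, and $w_t=u_t$ otherwise. The same proposition and the bound $\|\rho_t\|_1\leq C\Lambda$, valid for a.e.\ $t$, give
\begin{equation}\label{eq:w}
\|w\|_{L^1(\rho)}\leq Ch(\Lambda+F).
\end{equation}

Let $\delta_zf=2f-f(\cdot+z)-f(\cdot-z)$. For $s\in(1,2]$ and $f\in C_b^\infty(\mR^d)$,
\[
\cA_sf=-\frac1{I(s)}\int_{\mR^d}\frac{\delta_z^nf}{|z|^{d+s}}\dd z,\qquad I(s)=\int_{\mR^d}\frac{(2-2\cos z_1)^n}{|z|^{d+s}}\dd z.
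\]
For Schwartz functions this follows by Fourier transform, and in general by duality. Since $n\geq2$, the function $I$ is smooth and positive on $[1,2]$. By the mean value theorem in $s$, the left side of \eqref{eq:diff2} is at most
\[
C|\alpha-\beta|\int_{\mR^d}\big(1+\big|\log|z|\big|\big)\big(|z|^{-d-\alpha}+|z|^{-d-\beta}\big)J(z)\dd z,
\]
where $J(z)=\int_0^T|\la\delta_z^nu_t,\rho_t\ra|\dd t$. Clearly $J\leq4^n\Lambda$. It therefore suffices to prove
\begin{equation}\label{eq:J}
J(z)\leq C(\Lambda+F)\,\ell^{\alpha+2\theta},\qquad\ell:=|z|\leq1.
\end{equation}

Take $h=\ell^{\alpha-2\theta}$, so that $\ell h^{-1/\beta}\leq\ell^{\theta/2}$. Iterating the gradient bound for $P^\beta$ gives
\[
\|\delta_z^n(u_t-w_t)\|_\infty\leq C(\ell h^{-1/\beta})^{2n}\leq C\ell^{\alpha+2\theta}.
\]
This settles the contribution of $u-w$. For $w$ we move the differences onto $\rho$. Young's inequality shows that
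\[
|A-B|\leq\eta B+C\eta^{1-m}|A^{1/m}-B^{1/m}|^m,\qquad A,B\geq0,\ \eta\in(0,1].
\]
Moreover $|\delta_z^n\rho_t|\leq C\sum_{|i|\leq n}|\rho_t(\cdot+iz)-\rho_t|$ and $|w|\leq2$. Hence, by \eqref{eq:w},
\[
\int_0^T|\la w_t,\delta_z^n\rho_t\ra|\dd t\leq C\eta h(\Lambda+F)+C\eta^{1-m}\Lambda\ell^\sigma.
\]
For $\eta=\ell^{4\theta}$ both terms are at most $C(\Lambda+F)\ell^{\alpha+2\theta}$. This proves \eqref{eq:J}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:index} and \ref{thm:inv}}

It remains to assemble the estimates.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $X,Y$ be the two solutions. Apply Proposition \ref{prop:chi} to their killed laws \eqref{eq:killed}, with $p=\alpha'$ and $V=\lambda|b|^{\alpha'}$. Writing $\eps=\eps_X(\lambda)+\eps_Y(\lambda)$, we get
\[
\|\cL(X_T)-\cL(Y_T)\|_\TV\leq\eps+\sqrt{8\eps}.
\]
By \eqref{eq:eps}, $\cL(X_T)=\cL(Y_T)$. The same argument applies on every subinterval of $[0,T]$.

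Suppose now that $X$ and $Y$ have the same joint law at times $0=t_0<\dots<t_n<T$. Let $g\geq0$ be bounded with $\mE g(X_{t_0},\dots,X_{t_n})=1$. Multiply the two probability measures by $g(X_{t_0},\dots,X_{t_n})$ and $g(Y_{t_0},\dots,Y_{t_n})$, respectively. On $[t_n,T]$ both processes are still solutions of finite $\alpha'$-energy, and they have the same law at $t_n$. So they have the same law at any later time $t_{n+1}$. Since $g$ is arbitrary, the original joint laws agree at $t_0,\dots,t_{n+1}$. Induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:index}]
Let $\cA$ and $\tilde\cA$ be the generators of the noises of $X$ and $Y$, and let $\mu_t=\cL(X_t)$. The distances to be estimated are at most $2$, so we may assume $\|b-c\|_{X,p}\leq1$. In Theorem \ref{thm:index} we may likewise assume $|\alpha-\beta|\leq\theta$, where $\theta$ is given by Propositions \ref{prop:reg}(b) and \ref{prop:diff}. In particular $\beta>q$.

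Fix $\lambda>0$, and let $\omega^\lambda$ be the killed laws of $Y$ with exponent $p$. Choose smooth compactly supported fields $c_n$ that converge to $c$ in $L^p(\mu+\omega^\lambda)$. Let $f\in C_b^\infty(\mR^d)$ with $|f|\leq1$. The problem
\[
(\partial_t+\tilde\cA+c_n\cdot\nabla)u^n=0,\qquad u_T^n=f,
\]
has a solution $u^n\in C_b^\infty$ with $|u^n|\leq1$. It is the expectation of $f$ along the smooth flow of the SDE with drift $c_n$.

We first evaluate $u^n$ along $Y$. Let $\Lambda_\lambda$ be the $p$-size of $\omega^\lambda$. By Proposition \ref{prop:grad},
\[
\|\nabla u^n\|_{L^q(\omega^\lambda)}^q\leq C\big(\Lambda_\lambda+\|c_n\|_{L^p(\omega^\lambda)}\|\nabla u^n\|_{L^q(\omega^\lambda)}\big).
\]
So $\nabla u^n$ is bounded in $L^q(\omega^\lambda)$, and $(c-c_n)\cdot\nabla u^n\to0$ in $L^1(\omega^\lambda)$. Inserting $u^n$ in \eqref{eq:weight} gives
\begin{equation}\label{eq:alongY}
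\limsup_{n\to\infty}|\mE f(Y_T)-\mE u_0^n(Y_0)|\leq2\eps_Y(\lambda).
\end{equation}

Along $X$ we have
\begin{equation}\label{eq:alongX}
\mE f(X_T)-\mE u_0^n(X_0)=\int_0^T\la(\cA-\tilde\cA)u_t^n,\mu_t\ra\dd t+\int_0^T\la(b-c_n)\cdot\nabla u_t^n,\mu_t\ra\dd t.
\end{equation}
Put $N_n=\|\nabla u^n\|_{L^q(\mu)}$ and $F_n=\|c_n\cdot\nabla u^n\|_{L^1(\mu)}\leq\|c_n\|_{X,p}N_n$.

In Theorem \ref{thm:main}(b), the first integral in \eqref{eq:alongX} vanishes. Proposition \ref{prop:grad} gives $N_n^q\leq C(1+\|b\|_{X,p}^p+F_n)$. Since $\|c\|_{X,p}\leq1+\|b\|_{X,p}$, Young's inequality yields
\[
\limsup_{n\to\infty}N_n\leq C(1+\|b\|_{X,p})^{p-1}.
\]
In Theorem \ref{thm:index}, Proposition \ref{prop:reg}(b) and \eqref{eq:diff1} give $\limsup_n(N_n+F_n)\leq C$ in the same way. By \eqref{eq:diff2}, the first integral is then at most $C|\alpha-\beta|$ in absolute value for large $n$.

In both cases the second integral is bounded by $\|b-c_n\|_{X,p}N_n$, and the constants do not depend on $\lambda$. Finally,
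\[
|\mE u_0^n(X_0)-\mE u_0^n(Y_0)|\leq\|\cL(X_0)-\cL(Y_0)\|_\TV.
\]
Combine this with \eqref{eq:alongY} and \eqref{eq:alongX}. Let $n\to\infty$, then $\lambda\downarrow0$, and take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
We may assume that $\|b-c\|_{L^p(\pi)}\leq1$ and that $2-\beta$ is small; in particular $\beta\geq1+r/2$. Fix $f$ and divide $u$ by $R$. Then $|u|\leq(1+|x|)^r$, and $g:=\cA_\beta u+c\cdot\nabla u$ satisfies $|g|\leq1$. We must prove
\begin{equation}\label{eq:goal}
|\la g,\pi\ra|\leq C\big(2-\beta+\|b-c\|_{L^p(\pi)}\big).
\end{equation}

\medskip\noindent
\emph{Step 1: decomposition of $\pi$.} Take $\alpha=2$ and $T=1$. By a cutoff argument, $\mu_t\equiv\pi$ is a $\Delta$-weight with drift $b$ and no source. It has a density, and \eqref{eq:tv} gives
\[
\|\pi(\cdot+z)-\pi\|_1\leq Ch^{\kappa/p}+|z|h^{-1/2},\qquad h\leq1.
\]
The choice $h=|z|$ shows that \eqref{eq:init} holds with $\gamma=\kappa/p<1/2$. By \eqref{eq:modulus}, $H_m(\pi(\cdot+z),\pi)\leq C|z|^\sigma$ for some $\sigma>2$ and some integer $m\geq\sigma$.

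Choose smooth $\chi_j\geq0$, bounded in $C^2$ uniformly in $j\geq0$, with $\sum_j\chi_j^m=1$. We take $\chi_j$ to vanish for $|x|\geq2^{j+1}$ and, if $j\geq1$, for $|x|\leq2^{j-1}$. Put $\pi_j=\chi_j^m\pi$ and $\rho^j(t,x)=\zeta(t)^m\pi_j(x)$, with $\zeta$ as in the proof of Proposition \ref{prop:reg}. Then
\[
H_m\big(\rho^j(\cdot+y),\rho^j\big)\leq C\min\big\{\|y\|^\sigma,\pi_j(\mR^d)\big\}.
\]
Fix $\sigma_1\in(2,\sigma)$ and $p_1\in(2,p)$, and let $q_1=p_1'$. By the last bound and H\"older's inequality, there is $\delta>0$ such that, with $\Lambda_j=C\pi_j(\mR^d)^\delta$,
\[
\rho^j\in\cR(\sigma_1,m,\Lambda_j),\qquad\la1+|c|^{p_1},\pi_j\ra\leq\Lambda_j.
\]
Because $\pi$ has all moments, $\Lambda_j$ decays faster than any power of $2^{-j}$.

\medskip\noindent
\emph{Step 2: estimates on each piece.} Let $u_\eta$, $\eta\leq1$, be a standard mollification of $u$, and let $R_j=2^{jr}$. Let $\tilde\chi_j$ be a smooth cutoff equal to $1$ for $|x|\leq2^{j+2}$ and to $0$ for $|x|\geq2^{j+3}$. On the support of $\chi_j$,
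\[
\big|\cA_\beta\big((1-\tilde\chi_j)u_\eta\big)\big|\leq C(2-\beta)\int_{|y|>1}|y|^{r-d-\beta}\dd y\leq C(2-\beta).
\]
Apply Proposition \ref{prop:diff}, with exponent $p_1$, to $\rho^j$ and the time-independent function $\tilde\chi_ju_\eta/(CR_j)$. Writing $S_{j,\eta}=R_j\Lambda_j+\la|\cA_\beta u_\eta|,\pi_j\ra$, we obtain
\[
R_j^{1-q_1}\la|\nabla u_\eta|^{q_1},\pi_j\ra\leq CS_{j,\eta},\qquad|\la(\cA_\beta-\Delta)u_\eta,\pi_j\ra|\leq C(2-\beta)S_{j,\eta}.
\]
As $\eta\downarrow0$, $\cA_\beta u_\eta\to g-c\cdot\nabla u$ a.e.\ and locally boundedly. For every $\eps>0$,
\[
|c||\nabla u|\leq\eps R_j^{1-q_1}|\nabla u|^{q_1}+C_\eps R_j|c|^{p_1}.
\]
After absorbing the gradient term we get $\lim_{\eta\downarrow0}S_{j,\eta}\leq CR_j\Lambda_j$. Summation over $j$ yields
\begin{equation}\label{eq:sum}
\|\nabla u\|_{L^{q_1}(\pi)}\leq C,\qquad\sum_j\limsup_{\eta\downarrow0}|\la(\cA_\beta-\Delta)u_\eta,\pi_j\ra|\leq C(2-\beta).
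\end{equation}

\medskip\noindent
\emph{Step 3: Stein's identity.} Let $\psi_J=\sum_{j\leq J}\chi_j^m$. Testing the equation for $\pi$ with $\psi_Ju_\eta$ gives
\begin{align*}
\la\psi_J(\cA_\beta+c\cdot\nabla)u_\eta,\pi\ra={}&\la\psi_J(\cA_\beta-\Delta)u_\eta,\pi\ra+\la\psi_J(c-b)\cdot\nabla u_\eta,\pi\ra\\
&-\la2\nabla\psi_J\cdot\nabla u_\eta+u_\eta(\Delta+b\cdot\nabla)\psi_J,\pi\ra.
\end{align*}
Let $\eta\downarrow0$ and then $J\to\infty$. The left side tends to $\la g,\pi\ra$. The last term tends to zero, because $|\nabla u|+|u|(1+|b|)\in L^1(\pi)$. The other two terms are controlled by \eqref{eq:sum}, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}

All drifts in this section point in the direction $e_1$ and depend only on $(t,x_1)$, so we may take $d=1$. Part (a) is a Peano-type example of a familiar kind; compare \cite{TTW74,GG25}. Part (b) uses the mechanism behind singular Riesz products.

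\begin{proof}[Proof of (a)]
Choose $s\in(1-1/p,1/\alpha)$ and let
\[
b(t,x)=st^{s-1}\max\{-1,\min\{1,2x/t^s\}\}.
\]
Then $E_p(b)<\infty$. Since $s<1/\alpha$, we have $t^{-s}Z_t\to0$ a.s.\ as $t\downarrow0$ (see \cite[Section 47]{Sat99}). Thus $\tau=\inf\{t>0:|Z_t|>t^s/2\}$ is a.s.\ positive, and both processes $X_t^\pm=\pm t^s+Z_t$ solve \eqref{eq:sde} up to $\tau$. They can be continued pathwise, because $b$ is Lipschitz in $x$ away from $t=0$. Their laws differ, since $t^{-s}X_t^\pm\to\pm1$.
\end{proof}

For the other two parts we use the blocks
\[
b_{a,r}(t,x)=a\,r^{1-\alpha}\,\1_{[1-2r^\alpha,\,1-r^\alpha]}(t)\sin(x/r),\qquad E_{\alpha'}(b_{a,r})=a^{\alpha'},
\]
with $r$ small. Suppose that $Y$ has noise $Z^\beta$ and drift $b_{a,r}$ on $[1-2r^\alpha,1]$. The phase $\xi_s=Y_{1-2r^\alpha+sr^\alpha}/r$, taken modulo $2\pi$, solves
\[
\mathrm{d}\xi_s=a\1_{\{s\leq1\}}\sin\xi_s\dd s+\mathrm{d}N_s,\qquad s\in[0,2],
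\]
where $N$ has generator $\lambda\cA_\beta$ with $\lambda=r^{\alpha-\beta}$. If $\xi_0$ is uniform, then so is $\xi_0+N_s$, and hence $|\mE\sin^2\xi_s-\frac12|\leq a$. It\^o's formula for $\cos\xi_s$ then gives
\begin{equation}\label{eq:cos}
\Big|\mE\cos\xi_2+\frac a2\,U(\lambda)\Big|\leq a^2,\qquad U(\lambda)=\int_0^1\e^{-\lambda(2-s)}\dd s.
\end{equation}
Note that $U(0)=1$, $U(\infty)=0$ and $0.23<U(1)<0.24$.

\begin{proof}[Proof of (b)]
Here $\beta=\alpha$ and $\lambda=1$. Let $\nu_a$ be the law of $\xi_2$ when $\xi_0$ is uniform. Then $\nu_0$ is uniform, and \eqref{eq:cos} gives $|\la\cos,\nu_a\ra|\geq a/20$ for $a\leq1/50$. As $\alpha'>2$, we can take $a=n^{-s}$ with $1/\alpha'<s<1/2$. Then $na^{\alpha'}\to0$ and $na^2\to\infty$. Apply Chebyshev's inequality to the sum of the cosines of the $n$ coordinates. For large $n$ we get
\[
na^{\alpha'}\leq\eps,\qquad\|\nu_a^{\otimes n}-\nu_0^{\otimes n}\|_\TV>2-\eps.
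\]

Let $X^{(j)}$ be the solution with drift $\sum_{i\leq j}b_{a,r_i}$, where $r_1>\dots>r_n$ are such that the time supports are disjoint. Let $r_j\to0$ with $r_1,\dots,r_{j-1}$ fixed, and put $t_j=1-2r_j^\alpha$. The law of $X_{t_j}^{(j)}=X_{t_j}^{(j-1)}$ converges in total variation to $\cL(X_1^{(j-1)})$, which has a density. By the Riemann--Lebesgue lemma, the phase $X_{t_j}^{(j)}/r_j$ becomes uniform and independent of $X_{t_j}^{(j)}$. The phase at time $1$ is obtained from it through a Feller kernel that does not depend on $r_j$, and $X_1^{(j)}-X_{t_j}^{(j)}\to0$ in probability. Therefore
\[
\cL\big(X_1^{(j)},\,X_1^{(j)}/r_j\bmod2\pi\big)\longrightarrow\cL(X_1^{(j-1)})\otimes\nu_a\qquad\text{weakly}.
\]
Send $r_n,r_{n-1},\dots,r_1$ to zero in this order. The law of $(X_1^{(n)}/r_j\bmod2\pi)_{j\leq n}$ tends to $\nu_a^{\otimes n}$. For $X_0+Z_1$ the corresponding limit is $\nu_0^{\otimes n}$. Total variation is lower semicontinuous under weak convergence, so $b=\sum_{j\leq n}b_{a,r_j}$ has the required properties for suitable $r_1,\dots,r_n$.
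\end{proof}

\begin{proof}[Proof of (c)]
Take $b=b_{a,r}$ with $a=1/50$, and let $r\to0$. The initial law is Gaussian, so for both $X$ and $Y$ the law of $\xi_0$ tends to the uniform law in total variation. For $X$ we have $\lambda=1$, while for $Y$ the parameter $\lambda$ tends to $0$ or to $\infty$. By \eqref{eq:cos},
\[
\liminf_{r\to0}|\mE\cos(X_1/r)-\mE\cos(Y_1/r)|\geq0.115\,a-2a^2>10^{-3}.\qedhere
\]
\end{proof}

\end{document}
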